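# Equivariant Localization on Punctured Gauge Orbits in Lattice Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** Faddeev-Popov gauge fixing is established as equivariant localization on entire gauge orbits, for every compact connected gauge group and every finite lattice. Localization inside the first Gribov horizon is first shown to fail because of a surface term. The gauge condition is then given poles at finitely many values of each link variable. It is proved that no surface term arises on the resulting punctured orbit, and that the gauge fixing integral equals its Euler characteristic for every value of the gauge parameter. Outside an explicit null set of orbits this is a number of spanning trees, up to a fixed sign. Local actions are obtained with exact BRST symmetry, the standard Feynman rules and a nonzero, orbit independent normalization, so that Neuberger's 0/0 problem is avoided for all these groups. The normalization can be made equal to ±1 on every orbit. As an application, the partition function of the stereographic Landau gauge is computed for U(1) and SU(2) on an arbitrary lattice.

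## 1 Introduction

The integral of a closed equivariant form can often be evaluated by inserting the exponential of an exact form, which concentrates it on a small set [2]. Akant [1] observed that the gauge fixing action

$$S_{gf}=\int d^dx\;\mathrm{tr}\left[\tfrac{\epsilon}{2}b^2-ib\,\partial\cdot A-\bar c\,\partial\cdot\nabla c\right]$$

has this structure. The BRST complex is a Cartan model, the ghost operator is a presymplectic form, and the gauge condition is a moment map. He restricted each orbit to the interior of the first Gribov horizon [3] and argued that the surface term vanishes. Assuming that this region contains a single copy, he concluded that the gauge fixing integral is 1 for all $\epsilon$. Our aim is to prove a localization theorem which needs neither the restriction nor the assumption. We will work on a finite lattice, where all the integrals can be defined. We will see that the restriction must in fact be abandoned, since the surface term does not vanish.

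The natural alternative is to keep all copies with their signs [4]. For a smooth lattice gauge condition, however, Neuberger [5] showed that the signs cancel and every expectation value becomes 0/0. Schaden [6] traced the zero to the Euler characteristic of the gauge group. He, and Golterman and Shamir [7], avoided it by leaving a maximal torus unfixed. Testa [8] avoided it in an abelian model with one variable. The cancellation can also be lifted by weights which break the nilpotent BRST symmetry [9]. Tree gauges [10] have no copies, but they are not covariant gauges.

The work closest to ours concerns the stereographic Landau gauge of von Smekal and collaborators [11, 12], whose gauge functional is singular when a link equals $-1$. Its partition function was expected to be nonzero, orbit independent, and the same for SU(2) as for U(1). This was checked in low dimensional models [12]. In [13], the count in more than one dimension and the extension to SU($m$) were both left open; see also [14]. Mehta, Daleo, Hauenstein and Seaton [15] pointed out that Morse theory on closed manifolds does not apply to this gauge, and they proposed an orbifold variant for U(1). They also found by computer that generic stereographic U(1) orbits on the $3\times3$ lattice have 11664 copies. We know of no earlier proof of orbit independence on general lattices, even for SU(2).

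We will choose for each link $l$ a finite set $P_l$ of *punctures* in the gauge group $G$. To an arbitrary smooth gauge condition we will add a local term with poles at the punctures. Let $\mathcal O^\circ$ be the part of an orbit $\mathcal O$ where no link sits at a puncture. Our main result is that the gauge fixing integral is

$$Z(\mathcal O)=\chi(\mathcal O^\circ)=(-1)^{(\dim G+1)|V|}\sum_{T}\prod_{l\in T}|P_l| .\tag{1}$$

Here $V$ is the set of sites at which the gauge group acts, and $T$ runs over the spanning trees of the lattice. The first equality holds for every orbit and every $\epsilon>0$, whatever the horizons look like. The second holds outside an explicit null set of orbits. For suitable choices of punctures the exceptional orbits disappear altogether. We will also prove that the full path integral converges absolutely and obeys the BRST Ward identities. The action can be kept equal to the standard one except in arbitrarily small neighborhoods of the punctures.

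Several ingredients are borrowed. The Cartan model is that of [1], and the use of a logarithmic singularity comes from [11]. The interpretation of such integrals as mapping degrees is standard [16]. Logarithmic Morse functions are a known tool for complements of hypersurfaces [17]. For abelian groups, Euler characteristics like those of Sec. 4 are known from the theory of toric arrangements [18], and the notion of a balanced cycle comes from gain graphs [19]. What we add is the control of the poles on every orbit, the evaluation for nonabelian groups, and the resulting construction of the gauge fixed theory.

The paper is arranged as follows. In Sec. 2 we set up the lattice Cartan model. In Sec. 3 we compute the surface term on the horizon and prove localization on punctured orbits. In Sec. 4 we evaluate the Euler characteristic. In Sec. 5 we construct the gauge fixed Yang-Mills theory, and in Sec. 6 we treat the stereographic gauge. A convergence estimate is proved in the Appendix.

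## 2 Cartan Model on the Lattice

### 2.1 Gauge Orbits and Punctures

Let $G\subset U(m)$ be a compact connected Lie group of dimension $n\ge1$, with Lie algebra $\mathbf g$. We use the norm $\|X\|^2=\mathrm{tr}\,X^\dagger X$.

A lattice is a finite connected graph $\Gamma$ with sites $V\cup\{o\}$, $V\neq\emptyset$, and oriented links $E$. Multiple links are allowed, but no link joins a site to itself. Gauge transformations are trivial at the root $o$. On a periodic lattice $o$ is one chosen site, which removes the constant modes. In a box $o$ stands for the whole boundary, and links within the boundary are gauge invariant spectators.

The configuration space is $\mathcal A=G^E$. Reversing a link replaces $U_l$ by $U_l^{-1}$. The gauge group $K=G^V$ acts by

$$(g\cdot U)_l=g_xU_lg_y^{-1},\qquad l=(x\to y),\qquad g_o=1 .$$

The action is free because $\Gamma$ is connected. Thus each orbit $\mathcal O$ is a copy of $K$, of dimension $N=n|V|$.

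Choose an orthonormal basis of $\mathbf k=\mathbf g^V$ whose elements are each supported at one site. Let $e_1,\dots,e_N$ be the corresponding fundamental vector fields. The ghosts $c^j$ are the dual 1-forms along the orbits, and $d$ is the exterior derivative along the orbits. We orient $\mathcal O$ by $c^1\wedge\dots\wedge c^N$ and give it the metric in which the $e_j$ are orthonormal.

For each link choose a finite set $P_l\subset G$, possibly empty. It is replaced by $P_l^{-1}$ when the link is reversed. Let $\hat\Gamma$ be the graph on the same sites with one link $(l,z)$ for each $z\in P_l$. Its set of links is $\hat E$, and its number of spanning trees is

$$\hat\tau=\sum_T\prod_{l\in T}|P_l| .$$

The number of spanning trees of $\Gamma$ itself will be denoted by $\tau$. Define

$$Q(U)=\prod_{(l,z)\in\hat E}\|U_l-z\|^2,\qquad \mathcal O^\circ=\{U\in\mathcal O: Q(U)>0\}.$$

Our gauge conditions are

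$$\mu_j=\nu_j-\kappa\,e_j\log Q,\tag{2}$$

where $\kappa>0$ and $\nu:\mathcal A\to\mathbb R^N$ is any smooth map. The second term involves only the links at the site to which $j$ belongs. The ghost operator is $M_{jk}=e_k\mu_j$.

### 2.2 The Equivariant Symplectic Form

Following [1], let $\mathbf k$ act by translations on the second factor of $\mathcal O^\circ\times\mathbf k$, whose coordinates are $\pi^j$. The antighosts are $\bar c^j=d\pi^j$. The Cartan derivative is $D=d-ib^j\iota_j$, where $\iota_j$ is contraction with $\partial/\partial\pi^j$. It acts as $d$ on links and ghosts, and

$$D\bar c^j=-ib^j,\qquad Db^j=0 .$$

So $D$ is the BRST operator. Put

$$\lambda=\mu_j\bar c^j,\qquad \omega=d\mu_j\wedge\bar c^j,\qquad \beta=-\tfrac i2\,b^j\bar c^j .$$

Then $\iota_j\omega=-d\mu_j$, so $\mu$ is the moment map. The gauge fixing action is

$$-S_{gf}=-\tfrac\epsilon2\,b\cdot b-ib\cdot\mu+\omega=D(\epsilon\beta+\lambda),\qquad\epsilon>0 .\tag{3}$$

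The form $\omega$ degenerates on the Gribov horizons $\det M=0$. We will make no assumption about them.

Let $\mathcal C$ be the algebra generated by $C^\infty(\mathcal A)$ and by $c^j,\bar c^j,b^j,\mu_j,d\mu_j$. It is preserved by $D$. Its elements do not depend on $\pi$, so $D^2=0$ on $\mathcal C$.

## 3 Integration and Localization

### 3.1 The Equivariant Integral

Write all antighosts to the right, and let $[\,\cdot\,]$ be $(-1)^{N(N-1)/2}$ times the coefficient of $\bar c^1\wedge\dots\wedge\bar c^N$. This is integration over the fiber $\mathbf k$ against a normalized regulator. For $\alpha\in\mathcal C$ define a form along the punctured orbits by

$$\Pi\alpha=\int\frac{d^Nb}{(2\pi)^N}\,\big[\alpha\,e^{-S_{gf}}\big].$$

The integral over $b$ is always performed before the integral over links. It is Gaussian. With $\rho_\epsilon(y)=(2\pi\epsilon)^{-N/2}e^{-|y|^2/2\epsilon}$ we find

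$$\Pi1=\rho_\epsilon(\mu)\,d\mu_1\wedge\dots\wedge d\mu_N=\rho_\epsilon(\mu)\det M\;c^1\wedge\dots\wedge c^N .$$

In general $\Pi\alpha$ is a finite sum of terms

$$p(\mu)\,\rho_\epsilon(\mu)\;\eta\wedge d\mu_J .\tag{4}$$

Here $p$ is a polynomial, $J$ is a multi-index, and $\eta$ is a polynomial in the ghosts with coefficients in $C^\infty(\mathcal A)$.

We have $De^{-S_{gf}}=0$. Moreover $\iota_j$ lowers the antighost degree, while $d$ commutes with $[\,\cdot\,]$. Hence

$$\Pi D\alpha=d\,\Pi\alpha .\tag{5}$$

The gauge fixing integral is $Z(\mathcal O)=\int_{\mathcal O^\circ}\Pi1$.

### 3.2 The Surface Term on the Gribov Horizon

Take a smooth gauge condition, without punctures, and let $Z_R(\epsilon)=\int_R\Pi1$ for an open set $R\subset\mathcal O$. Note that

$$\partial_\epsilon\rho_\epsilon=-\frac1{2\epsilon}\,\mathrm{div}(y\rho_\epsilon).$$

If $\partial R$ is piecewise smooth, pulling this identity back by $\mu$ and using Stokes' theorem gives

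$$\partial_\epsilon Z_R=-\frac1{2\epsilon}\int_{\partial R}\rho_\epsilon(\mu)\,\iota_Y(c^1\wedge\dots\wedge c^N),\qquad Y=(\mathrm{adj}\,M)_{kj}\,\mu_j\,e_k .$$

In Sec. 6.3 of [1] the corresponding term is written as $\det M$ times a contraction with $M^{-1}\mu$. It is then discarded because $\det M=0$ on the horizon. But the pole of $M^{-1}$ cancels this zero. The adjugate remains, and it is nonzero wherever $M$ has a single zero mode.

**Proposition 3.1** *For a smooth gauge condition, let $R$ be any nonempty open subset of $\mathcal O$ on which $\det M>0$. Then $Z_R$ depends on $\epsilon$.*

*Proof:* The function $\det M$ is bounded on the compact orbit. Hence $0<Z_R(\epsilon)\le C\epsilon^{-N/2}$ for all $\epsilon$, which no constant satisfies. ∎

For example, take one U(1) link with angle $q$ and $\mu=\sin q$. The first Gribov region is $|q|<\pi/2$, and it contains exactly one copy. Nevertheless $Z_R=\mathrm{erf}(1/\sqrt{2\epsilon})<1$.

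### 3.3 Localization on a Punctured Orbit

Fix an orbit and identify it with $K$. Then $Q$ is a nonnegative real analytic function on a compact manifold. We use the Łojasiewicz gradient inequality [20]: near any zero of a real analytic function $Q$ there are $C>0$ and $0<\theta<1$ with $|\nabla Q|\ge C|Q|^\theta$.

Cover the compact zero set by finitely many such neighborhoods. We obtain $\delta,C,\sigma>0$, depending on the orbit, such that

$$|\nabla\log Q|\ge CQ^{-\sigma},\qquad|\mu|\ge\kappa CQ^{-\sigma}-\sup|\nu|\qquad\text{for }0<Q\le\delta .\tag{6}$$

Thus the poles of different links can never cancel in $\mu$, however many links approach their punctures together.

**Proposition 3.2** *For every orbit and every $\alpha\in\mathcal C$, the form $\Pi\alpha$ extends by zero to a smooth form on $\mathcal O$, and*

$$\int_{\mathcal O^\circ}\Pi D\alpha=0 .$$

*Proof:* By (2), $\mu$ and each of its derivatives are bounded by powers of $Q^{-1}$. By (6), $\rho_\epsilon(\mu)\le C_1\exp(-C_2Q^{-2\sigma})$ for small $Q$, with $C_2>0$. Therefore each coefficient of (4), and each of its derivatives, is $O(Q^2)$.

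Now $Q$ is bounded by a constant times the distance to its zero set. So the extension by zero of any of these functions is differentiable on the zero set, with vanishing derivative. By induction the extension is smooth. The last claim follows from (5) and Stokes' theorem on the closed manifold $\mathcal O$. ∎

As a corollary we obtain the localization principle.

**Proposition 3.3** *Let $\gamma\in\mathcal C$ and $D\gamma=0$. On every punctured orbit, the integral of $\gamma\,e^{D(\epsilon\beta+t\lambda)}$ is independent of $\epsilon>0$ and $t>0$.*

*Proof:* Replacing $\lambda$ by $t\lambda$ rescales $\nu$ and $\kappa$ in (2) and leaves $\mathcal C$ unchanged. The above bounds are locally uniform in $\epsilon$ and $t$, so we may differentiate under the integral. The two derivatives insert $D(\beta\gamma)$ and $D(\lambda\gamma)$, and Proposition 3.2 applies. ∎

Neuberger's argument consists in continuing such an identity to $t=0$, where the ghost integral vanishes. Here the Gaussian damping of the poles is lost at $t=0$, so that step is not available.

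**Proposition 3.4** *On every orbit, and for every regular value $y$ of $\mu:\mathcal O^\circ\to\mathbb R^N$, the set $\mu^{-1}(y)$ is finite and*

$$\sum_{\mu^{-1}(y)}\mathrm{sgn}\det M=\chi(\mathcal O^\circ).\tag{7}$$

*For every measurable $h$ of at most polynomial growth,*

$$\int_{\mathcal O^\circ}h(\mu)\,\Pi1=\chi(\mathcal O^\circ)\int h\,\rho_\epsilon\,d^Ny .\tag{8}$$

*In particular $Z(\mathcal O)=\chi(\mathcal O^\circ)$ for all $\epsilon>0$.*

*Proof:* Consider the vector field $X=(\mu_j-y_j)e_j$. Its zeros are the points of $\mu^{-1}(y)$. They are nondegenerate, with indices $\mathrm{sgn}\det M$. From (2),

$$X(-\log Q)=\kappa|\nabla\log Q|^2-(\nu-y)\cdot\nabla\log Q .$$

By (6), after decreasing $\delta$, this is positive wherever $0<Q\le\delta$.

So $B=\{Q\ge\delta\}$ is a compact manifold with boundary. It contains all the zeros of $X$ in its interior, and $X$ points outward along $\partial B$. By the Poincaré-Hopf theorem for manifolds with boundary [21], the sum in (7) is $\chi(B)$.

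The map $Q:\{0<Q\le\delta\}\to(0,\delta]$ is proper and has no critical points. Its normalized gradient flow therefore deformation retracts $\mathcal O^\circ$ onto $B$. This proves (7). If there are no punctures, the same argument applies with $B=\mathcal O$.

The left side of (8) converges absolutely by Proposition 3.2. By the area formula and Sard's theorem it equals

$$\int d^Ny\;h(y)\rho_\epsilon(y)\sum_{\mu^{-1}(y)}\mathrm{sgn}\det M .$$

Now use (7). ∎

## 4 Euler Characteristic of the Punctured Orbit

### 4.1 Generic Orbits

For $F\subset\hat E$ let

$$\Sigma_F=\{U\in\mathcal O:\ U_l=z\text{ for all }(l,z)\in F\},\qquad\Sigma_\emptyset=\mathcal O .$$

A compact matrix group is a real algebraic set, and hence so are the $\Sigma_F$. There is therefore a triangulation of $\mathcal O$ in which all of them are subcomplexes [22].

Let $\Sigma=\mathcal O\setminus\mathcal O^\circ$. Lefschetz duality gives $H_k(\mathcal O^\circ)\cong H^{N-k}(\mathcal O,\Sigma)$. Counting simplices by inclusion and exclusion, we get

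$$\chi(\mathcal O^\circ)=(-1)^N\big(\chi(\mathcal O)-\chi(\Sigma)\big)=(-1)^N\sum_{F\subset\hat E}(-1)^{|F|}\chi(\Sigma_F).\tag{9}$$

Consider a cycle $(l_1,z_1),\dots,(l_k,z_k)$ of $\hat\Gamma$, with its links oriented along it. We call it *balanced* on $\mathcal O$ if the holonomy $U_{l_1}\cdots U_{l_k}$ is conjugate to $z_1\cdots z_k$. This condition is gauge invariant. We call an orbit *generic* if it has no balanced cycle.

A cycle formed by two different punctures of the same link is never balanced. For any other cycle the links are distinct, so the holonomy is Haar distributed. A conjugacy class has dimension less than $n$ and hence measure zero. Since there are finitely many cycles, almost every orbit is generic.

Let $s=(-1)^{(n+1)|V|}$.

**Proposition 4.1** *On every generic orbit, $\chi(\mathcal O^\circ)=s\,\hat\tau$.*

*Proof:* If $F$ contains a cycle and $\Sigma_F\ne\emptyset$, that cycle is balanced. So only forests contribute to (9).

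A forest $F$ on the sites $V\cup\{o\}$ has $|V|-|F|$ components besides that of $o$. Each equation $g_xU_lg_y^{-1}=z$ determines $g$ at one end of $l$ from its value at the other end. Hence $g$ is fixed on the component of $o$. On each other component it may be chosen freely at one site, and it is then fixed. Thus

$$\Sigma_F\cong G^{|V|-|F|}.$$

Since $G$ has a nowhere vanishing vector field, $\chi(G)=0$. So the only surviving terms have $|F|=|V|$, which means that $F$ is a spanning tree of $\hat\Gamma$. Each contributes $(-1)^{N+|V|}=s$. ∎

Propositions 3.4 and 4.1 prove (1). Neuberger's zero is the case without punctures. A nonzero answer is obtained exactly when $\hat\Gamma$ is connected.

### 4.2 Exceptional Orbits

When the punctures are central we can treat all orbits. For a connected graph $H$ on the sites $V\cup\{o\}$, define

$$t_H(u)=\sum_{F}(u-1)^{|F|-|V|},$$

where $F$ runs over the connected spanning subgraphs of $H$. This is the Tutte polynomial $T_H(1,u)$. By Tutte's expansion [23] its coefficients are nonnegative, and its constant term is positive when no link joins a site to itself.

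The value $t_H(1)$ is the number of spanning trees of $H$. The degree of $t_H$ is the number of independent cycles. Thus

$$1\le t_H(0)\le t_H(1),\tag{10}$$

with equality on the right if and only if $H$ is a tree.

For $p\in\mathcal O$ let $\Gamma_p\subset\hat\Gamma$ consist of all the sites and of those links $(l,z)$ for which $p_l=z$.

**Proposition 4.2** *Suppose that all punctures are central and $\hat\Gamma$ is connected. Then on every orbit*

$$\chi(\mathcal O^\circ)=s\sum_p t_{\Gamma_p}(0),$$

*where $p$ runs over the finitely many points with $\Gamma_p$ connected. Moreover $1\le s\,\chi(\mathcal O^\circ)\le\hat\tau$, with equality on the right if and only if the orbit is generic.*

*Proof:* Let $p\in\Sigma_F$. Since the punctures are central, $g\cdot p\in\Sigma_F$ if and only if $g$ is constant on each component of $F$. So $\chi(\Sigma_F)=0$ unless $F$ is connected and spanning and $\Sigma_F$ is nonempty. In that case $\Sigma_F$ is a single point $p$, and $F\subset\Gamma_p$. Grouping the terms of (9) by $p$ gives the formula.

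Each spanning tree of $\hat\Gamma$ determines exactly one such $p$. Hence $\sum_pt_{\Gamma_p}(1)=\hat\tau$, and the bounds follow from (10).

If the orbit is generic, no $\Gamma_p$ contains a cycle, so equality holds. Conversely, suppose a cycle is balanced. Remove one of its links and extend the rest to a spanning tree of $\hat\Gamma$. At the point $p$ determined by this tree, the holonomy of the cycle equals the central element $z_1\cdots z_k$. The removed link therefore sits at its puncture as well. So $\Gamma_p$ contains a cycle, and the inequality is strict. ∎

## 5 Gauge Fixing in Yang-Mills Theory

### 5.1 The Path Integral

Let $S$ be a continuous gauge invariant action, such as Wilson's, and let $dU$ be Haar measure on $\mathcal A$. Write the part of $\Pi\alpha$ of degree $N$ as $f_\alpha\,c^1\wedge\dots\wedge c^N$. The path integral over $U,c,\bar c,b$ with action $S+S_{gf}$ and insertion $\alpha$ is

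$$I(\alpha)=\mathrm{vol}(K)\int dU\,e^{-S}f_\alpha .$$

The constants in (6) depend on the orbit, so the convergence of $I(\alpha)$ needs a separate argument. For this we assume that $\nu$ is *tame*, meaning definable in the real exponential field. This includes every smooth function built piecewise, by finitely many algebraic operations, exponentials and logarithms, from the matrix entries of the links. All our examples are tame.

**Proposition 5.1** *Let $\nu$ be tame, let $\hat\Gamma$ be connected, and let $\epsilon>0$. Then for every $\alpha\in\mathcal C$ the integral $I(\alpha)$ converges absolutely, and*

$$I(D\alpha)=0 .$$

*For every bounded measurable gauge invariant $W$, and every measurable $h$ of at most polynomial growth,*

$$I\big(W\,h(\mu)\big)=s\,\hat\tau\int dU\,e^{-S}\,W\;\int h\,\rho_\epsilon\,d^Ny .$$

*Proof:* In the Appendix we bound $\int_{\mathcal O^\circ}|\Pi\alpha|$ uniformly over all orbits. By gauge invariance of $dU$ and Tonelli's theorem, $I(\alpha)$ converges absolutely. Fubini's theorem then gives

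$$I(\alpha)=\int dU\,e^{-S(U)}\int_{(K\cdot U)^\circ}\Pi\alpha .$$

The Ward identity now follows from Proposition 3.2. The insertion $Wh(\mu)$ is dominated by a polynomial in $\mu$, so the same formula applies to it. The last claim follows from (8) and Proposition 4.1, since almost every orbit is generic. ∎

Thus $I(1)\neq0$, and $I(W)/I(1)$ is exactly the expectation value of $W$ in the theory without gauge fixing. Also $\langle\mu_j\mu_k\rangle=\epsilon\,\delta_{jk}$. This is the Slavnov-Taylor identity for the longitudinal propagator, valid here at any coupling.

### 5.2 Linear Covariant Gauges

The usual lattice form of $\partial\cdot A$ is $e_j\sum_l\frac12\|U_l-1\|^2$. Fix $r>0$. Let $\zeta(u)=e^{-1/u}$ for $u>0$ and $\zeta(u)=0$ otherwise, and put

$$\phi(u)=-\frac{\zeta(r^2-u)}{\zeta(r^2-u)+\zeta(u-r^2/2)}\,\log u .$$

Then $\phi(u)=-\log u$ for $u\le r^2/2$, and $\phi(u)=0$ for $u\ge r^2$. We take

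$$\mu_j=e_j\sum_l\Big(\tfrac12\|U_l-1\|^2+\sum_{z\in P_l}\phi\big(\|U_l-z\|^2\big)\Big).\tag{11}$$

The function $\phi(u)+\log u$ is smooth on $[0,\infty)$. So (11) has the form (2), with $\kappa=1$ and $\nu$ tame.

We choose $r$ so small that all punctures satisfy $\|z-1\|>2r$. Then (3) is exactly the standard linear covariant action whenever $\|U_l-1\|<r$ for all links. This neighborhood does not shrink with the volume. In particular, the Feynman rules around $U=1$ are the standard ones to all orders.

**Proposition 5.2** *Let $G$ be any compact connected Lie group of positive dimension, and use the gauge condition (11). Each of the following choices gives a local action with exact BRST Ward identities, which reproduces all gauge invariant expectation values for all $\epsilon>0$.*

*(a) Put one puncture on each link of a fixed spanning tree, and none elsewhere. Then $Z(\mathcal O)=s=\pm1$ on every orbit.*

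*(b) If $G$ has a central element $z\ne1$, put $P_l=\{z,z^{-1}\}$ on every link. Then $Z(\mathcal O)=s\,|P_l|^{|V|}\,\tau$ on almost every orbit, and $sZ(\mathcal O)\ge1$ on every orbit.*

*(c) Put $P_l=\{z_l\}$, where $z_l$ is an auxiliary link field with $Dz_l=0$. Integrate each $z_l$ with the normalized restriction of Haar measure to the set $\|z-1\|>2r$, with $r$ small enough that this set is nonempty. Then the gauge fixing integral is $s\,\tau$ on every orbit.*

*In (b) and (c) the theory is invariant under global color rotations and under all symmetries of the lattice which fix the root.*

*Proof:* In (a), $\hat\Gamma$ is a tree. So every orbit is generic and $\hat\tau=1$.

Part (b) follows from Propositions 4.1 and 4.2, since every spanning tree has $|V|$ links.

In (c), fix an orbit. Along any cycle the product of the $z_l$ has an absolutely continuous distribution, so it is almost surely not conjugate to the holonomy. Hence $Z(\mathcal O)=s\tau$ for almost every choice of the $z_l$, and therefore after integration over them.

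Proposition 5.1 gives the Ward identities and the expectation values in (a) and (b). It does so in (c) as well, because the bound in the Appendix is uniform in the punctures.

Finally, $\|U-z\|$ is unchanged when $U$ and $z$ are both conjugated by the same element, or both inverted. The set $P_l$ in (b) and the measure in (c) are invariant under conjugation and inversion. This gives the stated symmetries. ∎

Choice (a) gives the Faddeev-Popov unity sought in [1], up to a sign which can be absorbed in the ghost measure. Choice (b) covers every SU($m$) without extra fields. For SU(3) it gives

$$Z=(-2)^{|V|}\,\tau .$$

Choice (c) also covers groups with trivial center, such as $G_2$, $F_4$ and $E_8$.

These are statements about finite lattices, and the weight is not positive in general. Copies whose links are far from 1 contribute to correlators that are not gauge invariant. We do not prove that such correlators are dominated by the perturbative copy, or that they have a continuum limit.

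## 6 Application to the Stereographic Landau Gauge

Let $G$ be U(1) or SU(2). Take $P_l=\{-1\}$ on every link and $\nu=0$. In the two cases,

$$\|e^{i\varphi}+1\|^2=2(1+\cos\varphi),\qquad\|U+1\|^2=4\left(1+\tfrac12\mathrm{tr}\,U\right).$$

So $-\kappa\log Q$ is the stereographic gauge functional of [11, 12], up to normalization and an additive constant. Since $n$ is odd, $s=1$.

**Proposition 6.1** *In the stereographic gauge, on any lattice, the following hold.*

*(a) For both groups and all $\epsilon>0$ we have $Z(\mathcal O)=\tau$, unless some cycle of length $k$ has holonomy $(-1)^k$. In that case $1\le Z(\mathcal O)<\tau$.*

*(b) For U(1), every orbit has exactly $Z(\mathcal O)$ Gribov copies.*

*(c) For SU(2), on almost every orbit the Gribov copies are nondegenerate and finite in number, and the signs of their determinants add up to $\tau$.*

*Proof:* Part (a) follows from Propositions 3.4 and 4.2.

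For U(1), the quadratic form of the ghost operator is

$$\xi\cdot M\xi=\frac\kappa2\sum_{l=(x\to y)}\sec^2(\varphi_l/2)\,(\xi_x-\xi_y)^2,\qquad\xi_o=0 .$$

This is positive definite. So $0$ is a regular value of $\mu$, and every sign in (7) is positive. This proves (b).

For SU(2), $\mu$ is the lattice divergence of

$$B_l=\frac\kappa2\,\frac{U_l-U_l^\dagger}{2+\mathrm{tr}\,U_l}.$$

The map $U_l\mapsto B_l$ is stereographic projection, which is a diffeomorphism from $SU(2)\setminus\{-1\}$ onto $\mathbf g$. The divergence $\mathbf g^E\to\mathbf g^V$ is onto, because its transpose, the gradient with $\xi_o=0$, is injective.

Hence $(g,U)\mapsto\mu(g\cdot U)$ is a submersion on its domain. By the parametric form of Sard's theorem, $0$ is a regular value of $\mu$ on almost every orbit. Part (c) now follows from (7). ∎

This proves the equality $Z^{SU(2)}=Z^{U(1)}\neq0$ expected in [12], and it solves the counting problem posed in [13]. On the periodic lattice with $L^d$ sites, Kirchhoff's matrix-tree theorem gives

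$$\tau=\frac1{L^d}\prod_{k\in\mathbb Z_L^d\setminus\{0\}}\ \sum_{i=1}^d4\sin^2\frac{\pi k_i}L .$$

For $d=1$ this equals $L$, the value found in [12]. For the $3\times3$ lattice the nonzero eigenvalues are 3 and 6, each with multiplicity four. So

$$\tau=\frac{3^4\,6^4}{9}=11664,$$

which is the number computed in [15]. That paper also found different counts on a null set of orbits. Part (a) identifies this set on every lattice, and Proposition 4.2 gives the count on it.

## A Uniform Convergence of the Orbit Integrals

We show that for tame $\nu$, and for fixed $\alpha\in\mathcal C$ and $\epsilon>0$, the integral $\int_{\mathcal O^\circ}|\Pi\alpha|$ is bounded independently of the orbit.

We use two published results. The real exponential field is o-minimal [24]. In an o-minimal structure, the members of a definable family of sets have a uniformly bounded number of connected components [25].

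Parametrize the orbit of $U$ by $g\in K$. Let $u_1,u_2,\dots$ be the real and imaginary parts of the matrix entries of the $g_x$, so that $|u_i|\le1$. The ghosts are the components of $dg\,g^{-1}$. They are therefore linear combinations of the $du_i$ with bounded coefficients.

By (4), the part of $\Pi\alpha$ of degree $N$ is a finite sum of terms

$$a(g,U)\;p(\mu)\rho_\epsilon(\mu)\;du_L\wedge d\mu_J,\qquad|L|+|J|=N,$$

where $a$ is bounded on $K\times\mathcal A$. Also $|p(y)|\,\rho_\epsilon(y)\le Ce^{-|y_J|^2/4\epsilon}$.

Let $\Phi_U=(u_L,\mu_J)$, regarded as a map from the punctured orbit to $\mathbb R^N$. By the area formula, the integral of the absolute value of the above term is at most

$$C'\int_{[-1,1]^{|L|}\times\mathbb R^{|J|}}e^{-|y_J|^2/4\epsilon}\;\#\Phi_U^{-1}(u_L,y_J)\;du_L\,dy_J .$$

The group $G$ is algebraic and $\mu$ is definable. So the fibers $\Phi_U^{-1}(u_L,y_J)$ form a definable family with parameters $U,u_L,y_J$. They therefore have at most $N_0$ components, for some $N_0$ independent of these parameters.

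By Sard's theorem almost every fiber is discrete, and so has at most $N_0$ points. The remaining integral is finite and does not depend on $U$, which proves the bound.

For the gauge condition (11), $\mu$ is jointly definable in the links and the punctures. The punctures may then be included among the parameters, so the bound is uniform in them too.
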